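# Nowhere saturated ideals: a strengthening of the Gitik–Shelah theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik and Shelah proved that $NS_\kappa\restriction E^\kappa_\theta$ is not $\kappa^+$-saturated when $\theta,\kappa$ are regular and $\theta^+<\kappa$. We prove in ZFC that this ideal has a normal extension which is nowhere $\mathfrak b_\kappa$-saturated. At weakly inaccessible cardinals and successors of singular cardinals, the extension can also be taken nowhere presaturated. At these cardinals, $2^\kappa=\kappa^+$ gives a normal extension whose quotient is equivalent to $\mathrm{Col}(\omega,\kappa^+)$. We also prove a conjecture of Matet on $\kappa$-complete ideals at successor cardinals, and show that $\mathfrak b_\kappa$ cannot be replaced by $\mathfrak d_\kappa$.

## 1. Introduction

### Notation

Throughout, $\kappa$ is regular and uncountable, and "club" means club in $\kappa$ unless stated otherwise. The sets $E^\kappa_\theta$, $E^\kappa_{<\theta}$, $E^\kappa_{\ge\theta}$, $E^\kappa_{\ne\theta}$ consist of the nonzero limit ordinals below $\kappa$ of the indicated cofinalities. We write $\operatorname{acc}(X)$ for the set of nonzero $\delta<\kappa$ with $\sup(X\cap\delta)=\delta$. We write $X\subseteq^*Y$ if $X\setminus Y$ is bounded in $\kappa$.

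The bounding and dominating numbers of ${}^\kappa\kappa$ under eventual domination are $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$. The first is regular, and $\kappa^+\le\mathfrak b_\kappa\le\mathfrak d_\kappa\le2^\kappa$.

Ideals on $\kappa$ are proper and contain all bounded sets. For an ideal $I$, let $I^+=\mathcal P(\kappa)\setminus I$ and $I\restriction A=\{X:X\cap A\in I\}$.

- $I$ is *$\lambda$-saturated* if there are no $\lambda$ positive sets with pairwise intersections in $I$.
- $I$ is *presaturated* if, given fewer than $\kappa$ maximal antichains, every positive set has a positive subset that meets at most $\kappa$ members of each antichain positively. Every $\kappa^+$-saturated ideal is presaturated.
- $I$ has a property *nowhere* if no $I\restriction A$ with $A\in I^+$ has it.
- An *$I$-tower in $A$* is a sequence $\langle A_\xi:\xi<\gamma\rangle$ of subsets of $A$ such that $A_\xi\subseteq^*A_\eta$ and $A_\eta\setminus A_\xi\in I^+$ whenever $\xi<\eta$.

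The successive differences of an $I$-tower are positive and have pairwise bounded intersections. So a tower whose length is an infinite cardinal $\lambda$ refutes $\lambda$-saturation.

A set $X\subseteq\kappa$ is *fat* if for every club $C$ and every $\alpha<\kappa$, the set $X\cap C$ contains a closed set of order type $\alpha+1$.

### Previous results

Shelah [S1] proved that no normal ideal on $\mu^+$ concentrating on a cofinality other than $\operatorname{cf}\mu$ is $\mu^{++}$-saturated. Gitik and Shelah [GS] treated the nonstationary ideal at weakly inaccessible cardinals and successors of singular cardinals. They concluded that $NS_\kappa\restriction E^\kappa_\theta$ is not $\kappa^+$-saturated whenever $\theta^+<\kappa$.

For the same two kinds of cardinal, Krueger [K] showed that $NS_\kappa\restriction S$ is not $\kappa^+$-saturated whenever $\kappa\setminus S$ is not fat. Further stationary sets at successors of singular cardinals are treated under additional hypotheses in [DS] and [R].

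Matet [M1, M2] studied towers as witnesses to nonsaturation, including towers of length $\mathfrak b_\kappa$. He revisits the Gitik–Shelah–Krueger argument from this viewpoint in [M1, §5]. He also posed the following conjecture, which holds when $2^\mu=\mu^+$ by [S3].

> **Conjecture** ([M1, Conjecture 2.20]). Let $\kappa=\mu^+$, and let $\theta<\kappa$ be regular with $\theta\ne\operatorname{cf}\mu$. Then every $\kappa$-complete ideal extending $NS_\kappa\restriction E^\kappa_\theta$ has $\kappa^+$ positive sets with pairwise bounded intersections.

### Results

**Main Theorem (ZFC).** *Let $\theta,\kappa$ be regular with $\theta^+<\kappa$. There is a normal ideal $I\supseteq NS_\kappa\restriction E^\kappa_\theta$ such that every $I$-positive set contains $I$-towers of every length less than $(\mathfrak b_\kappa)^+$. In particular, $I$ is nowhere $\mathfrak b_\kappa$-saturated, and every ordinal below $(\mathfrak b_\kappa)^+$ embeds into $\mathcal P(E^\kappa_\theta)/NS_\kappa$.*

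This follows from Theorems A and B below. Theorem A covers the cases of Gitik–Shelah and Krueger. It applies to $S=E^\kappa_\theta$ for every regular $\theta<\kappa$.

**Theorem A (ZFC).** *Let $\kappa$ be weakly inaccessible or the successor of a singular cardinal. Let $S\subseteq\kappa$, and suppose that $\kappa\setminus S$ is not fat. Then there is a normal ideal $I\supseteq NS_\kappa\restriction S$ such that, for every $A\in I^+$:*

1. *there is an $I$-tower of length $\mathfrak b_\kappa$ in $A$;*
2. *$I\restriction A$ is not presaturated.*

**Theorem B (ZFC).** *Let $\kappa=\mu^+$, let $J\supseteq NS_\kappa$ be a $\kappa$-complete ideal, and let $A\subseteq E^\kappa_{\ne\operatorname{cf}\mu}$ be $J$-positive. Suppose that $\lambda>\kappa$ is regular and that $\mathcal P(\kappa)/[\kappa]^{<\kappa}$ has a strictly increasing chain of length $\lambda$. Then there is a $J$-tower of length $\lambda$ in $A$.*

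*This applies to $\lambda=\mathfrak b_\kappa$. In particular, Matet's conjecture is true.*

**Theorem C.** *Let $\kappa,S$ be as in Theorem A, and assume $2^\kappa=\kappa^+$. Then there is a normal ideal $K\supseteq NS_\kappa\restriction S$ such that $\mathcal P(\kappa)/K$ is forcing equivalent to $\mathrm{Col}(\omega,\kappa^+)$.*

**Theorem D.** *Let $\kappa$ be Mahlo with $2^\kappa=\kappa^+$. Let $\mu,\lambda$ be regular with $\omega<\mu<\kappa$ and $\lambda>\kappa^+$. There is a $\mu$-closed, $\kappa^+$-c.c. forcing extension in which $\kappa=\mu^+$, $\mathfrak d_\kappa\ge\lambda$, and $NS_\kappa$ is $\kappa^{++}$-saturated.*

The use of towers and of $\mathfrak b_\kappa$ is Matet's, and no priority is claimed for a single tower of length $\mathfrak b_\kappa$ modulo $NS_\kappa$. The new results are:

- one normal ideal for which the conclusion holds below *every* positive set, and the longer towers this gives;
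- the failure of presaturation in Theorem A;
- Theorems B, C and D.

In general one must pass to an extension of $NS_\kappa\restriction E^\kappa_\theta$. At an inaccessible $\kappa$, Gitik showed that $NS_\kappa\restriction A$ can be $\kappa^+$-saturated for a stationary $A\subseteq E^\kappa_\theta$ [G1], and that forcing with $NS_\kappa$ can preserve $\kappa^+$ [G2].

Under GCH there is no tower of length $(\mathfrak b_\kappa)^+$. By Theorem D, $\mathfrak b_\kappa$ cannot be replaced by $\mathfrak d_\kappa$ in the Main Theorem, even if one asks only for an antichain modulo $NS_\kappa$. The case $\kappa=\theta^+>\omega_1$, which is Problem 1 of [GS], is not settled here.

## 2. Towers and successor cardinals

We use the standard fact that fewer than $\mathfrak b_\kappa$ clubs have a club $\subseteq^*$-lower bound. Indeed, suppose $g$ eventually dominates $\alpha\mapsto\min(D\setminus(\alpha+1))$. Then every sufficiently large limit ordinal closed under $g$ belongs to $D$.

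**Lemma 2.1.** *If every $I$-positive set contains an $I$-tower of length $\mathfrak b_\kappa$, then every $I$-positive set contains $I$-towers of all lengths $\gamma<(\mathfrak b_\kappa)^+$.*

*Proof.* We use induction on $\gamma$, for all positive sets at once. We may assume $\gamma>\mathfrak b_\kappa$. Choose ordinals $\gamma_\xi<\gamma$, for $\xi<\mathfrak b_\kappa$, whose ordinal sum is at least $\gamma$.

Given $A\in I^+$, take a tower $\langle B_\xi:\xi<\mathfrak b_\kappa\rangle$ in $A$. For each $\xi$, take a tower $\langle C^\xi_\eta:\eta<\gamma_\xi\rangle$ in $B_{2\xi+1}\setminus B_{2\xi}$. The sets $B_{2\xi}\cup C^\xi_\eta$, ordered lexicographically by $(\xi,\eta)$, form a tower of length at least $\gamma$. ∎

**Proof of Theorem B.** Decomposing each $\delta$ into small sets is a standard device; see [DS] and [S3].

Since $A\ne\emptyset$, the cardinal $\mu$ is uncountable. Fix an increasing sequence $\langle\mu_i:i<\operatorname{cf}\mu\rangle$ of infinite ordinals cofinal in $\mu$. For $\delta\in A$, fix a surjection $g_\delta:\mu\to\delta$ and put $a^i_\delta=g_\delta[\mu_i]$. For $X\subseteq\kappa$ let
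$$P_i(X)=\{\delta\in A:\sup(X\cap a^i_\delta)=\delta\}.$$
If $X\subseteq^*X'$, then $P_i(X)\subseteq^*P_i(X')$.

For $\delta\in A\cap\operatorname{acc}(X)$, the nondecreasing sequence $\langle\sup(X\cap a^i_\delta):i<\operatorname{cf}\mu\rangle$ has supremum $\delta$. The supremum is attained, because $\operatorname{cf}\delta\ne\operatorname{cf}\mu$. By $\kappa$-completeness, every unbounded $X$ therefore has $P_i(X)\in J^+$ for some $i$.

Let $\langle Y_\xi:\xi<\lambda\rangle$ be $\subseteq^*$-increasing, with every $Y_{\xi+1}\setminus Y_\xi$ unbounded. Fix $i$ such that $P_i(Y_{\xi+1}\setminus Y_\xi)\in J^+$ for unboundedly many $\xi$. Put $\sigma=|\mu_i|^+<\kappa$, and define
$$B(\eta,\xi)=P_i(Y_\xi\setminus Y_\eta)\qquad(\eta<\xi<\lambda).$$
For fixed $\eta$, these sets are $\subseteq^*$-increasing in $\xi$. If for some $\eta$ they are not eventually constant modulo $J$, then a subsequence is a $J$-tower of length $\lambda$, and we are done.

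Suppose instead that they are eventually constant for every $\eta$. Choose an increasing sequence $\langle\eta_k:k<\sigma\rangle$ such that
$$B(\eta_k,\xi)\setminus B(\eta_k,\eta_{k+1})\in J\qquad\text{for all }\xi\ge\eta_{k+1}.$$
Choose $\xi$ above all the $\eta_k$ with $Q=B(\xi,\xi+1)\in J^+$. For each $k$ we have $Q\subseteq^*B(\eta_k,\xi+1)$, so $Q\setminus B(\eta_k,\eta_{k+1})\in J$. Hence
$$Q'=\bigcap_{k<\sigma}B(\eta_k,\eta_{k+1})\in J^+.$$

The sets $Z_k=Y_{\eta_{k+1}}\setminus Y_{\eta_k}$ have pairwise bounded intersections. Choose $\varepsilon<\kappa$ such that the sets $Z_k\setminus\varepsilon$ are pairwise disjoint, and take $\delta\in Q'$ above $\varepsilon$. Then $a^i_\delta$ meets every $Z_k\setminus\varepsilon$. This contradicts $|a^i_\delta|<\sigma$.

Finally, there is a $\subseteq^*$-decreasing sequence of clubs $\langle D_\xi:\xi<\mathfrak b_\kappa\rangle$ with $D_{\xi+1}=\operatorname{acc}(D_\xi)$. The complements form a chain as required for $\lambda=\mathfrak b_\kappa$. Taking $A=E^\kappa_\theta$, the successive differences of the resulting tower prove Matet's conjecture. ∎

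## 3. Ladders

Fix a regular uncountable $\sigma<\kappa$ and put $T=E^\kappa_{\ge\sigma}$. For a limit ordinal $\delta$ and $c\subseteq\delta$, write $c\subseteq_\delta X$ if $c\setminus X$ is bounded in $\delta$. The following construction is a version of Shelah's club guessing construction; see [S2] and [GS].

For $\beta\in E^\kappa_{<\sigma}$, fix a cofinal $e_\beta\subseteq\beta$ of size less than $\sigma$. For all other $\beta<\kappa$, put $e_\beta=\emptyset$. Given $\delta\in E^\kappa_{<\sigma}$ and a club $D$, define
$$
\begin{aligned}
t^0_\delta(D)&=e_\delta,\\
t^{n+1}_\delta(D)&=t^n_\delta(D)\cup\{\sup(D\cap\beta):\beta\in t^n_\delta(D)\}\cup\bigcup_{\beta\in t^n_\delta(D)}e_\beta,\\
t_\delta(D)&=\bigcup_{n<\omega}t^n_\delta(D),\\
c_\delta(D)&=t_\delta(D)\cap D\cap T.
\end{aligned}
$$
These are subsets of $\delta$ of size less than $\sigma$.

**Lemma 3.1.** *Let $\delta\in E^\kappa_{<\sigma}$.*

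*(a) If $\delta\in\operatorname{acc}(D\cap T)$, then $c_\delta(D)$ is cofinal in $\delta$.*

*(b) Let $\varepsilon<\delta$, and let $\langle D_i:i<\sigma\rangle$ be clubs such that the sets $D_i\setminus\varepsilon$ are $\subseteq$-decreasing. Then there is $i$ such that $c_\delta(D_i)\subseteq_\delta D_j$ for all $j<\sigma$.*

*Proof.* (a) Given $\gamma\in D\cap T\cap\delta$, let $\beta=\min(t_\delta(D)\setminus\gamma)$. We show that $\beta\in D\cap T$. This is clear if $\beta=\gamma$.

If $\beta>\gamma$, then $\gamma\le\sup(D\cap\beta)\le\beta$, and minimality gives $\sup(D\cap\beta)=\beta$. So $\beta$ is a limit ordinal in $D$. If $\operatorname{cf}\beta<\sigma$, then $e_\beta\subseteq t_\delta(D)$ would meet $[\gamma,\beta)$, contradicting minimality.

(b) We show by induction on $n$ that $t^n_\delta(D_i)\setminus(\varepsilon+1)$ is eventually constant in $i$. This is clear for $n=0$. Suppose its eventual value at level $n$ is $u$.

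The operations in the construction never increase an ordinal, so for large $i$ only members of $u$ contribute points above $\varepsilon$ at level $n+1$. For each $\beta\in u$, the ordinal $\max\{\varepsilon,\sup(D_i\cap\beta)\}$ is nonincreasing in $i$, hence eventually constant. Since $|u|<\sigma$, the claim follows for $n+1$.

As $\sigma$ is regular and uncountable, $t_\delta(D_i)\setminus(\varepsilon+1)$ has an eventual value $v$. The sets $v\cap D_i\cap T$ decrease and $|v|<\sigma$, so they too are eventually constant. Thus $c_\delta(D_i)\setminus(\varepsilon+1)\subseteq\bigcap_jD_j$ for all large $i$. ∎

Let $\vec Z=\langle Z_\alpha:\alpha<\kappa\rangle$ be a sequence of clubs. Call a limit ordinal $\delta$ *$\vec Z$-closed* if for every $\gamma<\delta$ there is $\varepsilon<\delta$ such that
$$\text{for all }\alpha,\beta<\gamma,\qquad Z_\alpha\subseteq^*Z_\beta\ \Longrightarrow\ Z_\alpha\setminus\varepsilon\subseteq Z_\beta.$$
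By regularity of $\kappa$, club many $\delta$ are $\vec Z$-closed.

**Lemma 3.2.** *If $\delta\in E^\kappa_{<\sigma}$ is $\vec Z$-closed, then there are no ordinals $\alpha_i<\delta$, for $i<\sigma$, such that*
$$Z_{\alpha_j}\subseteq^*Z_{\alpha_i}\quad\text{and}\quad c_\delta(Z_{\alpha_i})\not\subseteq_\delta Z_{\alpha_j}\qquad\text{whenever }i<j<\sigma.$$

*Proof.* Since $\operatorname{cf}\delta<\sigma$, there is $\gamma<\delta$ with $\alpha_i<\gamma$ for $\sigma$ many $i$. The corresponding subsequence of clubs is $\subseteq$-decreasing above some $\varepsilon<\delta$. This contradicts Lemma 3.1(b). ∎

## 4. Thin models

In Sections 4–6, $\kappa$ and $S$ are as in Theorem A. We begin with a standard reduction.

**Lemma 4.1.** *There are an infinite regular $\nu<\kappa$ and a club $C$ such that every closed subset of $C$ of order type $\nu+1$ meets $S$.*

*Proof.* Let $X=\kappa\setminus S$. Let $\alpha$ be least such that, for some club $C_0$, the set $X\cap C_0$ has no closed subset of type $\alpha+1$. If $\alpha=0$, take $\nu=\omega$ and $C=C_0$.

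Otherwise $X$ is stationary. Then $\alpha$ is a limit ordinal, since a bounded closed subset of $X\cap C_0$ can always be extended by one point. Let $\nu=\operatorname{cf}\alpha$, and let $\langle\alpha_i:i<\nu\rangle$ be cofinal in $\alpha$.

Apply the minimality of $\alpha$ to the tails of $C_0$. This gives a club $C\subseteq C_0$ such that, strictly between any two points of $C$, the set $X\cap C_0$ has closed subsets of all the types $\alpha_i+1$.

Suppose $\{\beta_i:i\le\nu\}\subseteq X\cap C$ is closed and increasingly enumerated. Insert a closed subset of $X\cap C_0$ of type $\alpha_i+1$ into each interval $(\beta_i,\beta_{i+1})$. The result is a closed subset of $X\cap C_0$ of type at least $\alpha+1$, a contradiction. ∎

Fix such $\nu$ and $C$, and put $\sigma=\nu^{++}$. Our assumption on $\kappa$ gives $\sigma<\kappa$. We use the notation of Section 3 with this $\sigma$.

Let $H=H(\kappa^+)$, and fix a well-ordering $\lhd$ of $H$. A *structure* is an expansion of $(H,\in,\lhd,\sigma)$ in a countable language. A *model* is an $N\prec(H,\in,\lhd,\sigma)$ such that $|N|<\kappa$ and $\delta_N:=N\cap\kappa$ is an ordinal. Note that $\sigma<\delta_N$, and that $\delta_N$ belongs to every club in $N$.

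A set $\mathcal S$ of models is *stationary* if every structure has an elementary submodel in $\mathcal S$. We use the generalized Fodor lemma: a function choosing an element of each member of a stationary set is constant on a stationary subset. It implies that, for stationary $\mathcal S$,
$$I(\mathcal S)=\bigl\{X\subseteq\kappa:\{N\in\mathcal S:\delta_N\in X\}\text{ is nonstationary}\bigr\}$$
is a normal ideal extending $NS_\kappa$. In particular, it is $\kappa$-complete.

**Lemma 4.2.** *Let $\mathfrak A$ be a structure and let $M\prec\mathfrak A$ have size less than $\kappa$. Suppose $\delta<\kappa$ belongs to every club in $M$, and put*
$$M(\delta)=\{f(\alpha):f\in M,\ f:\kappa\to H,\ \alpha<\delta\}.$$
*Then $M\subseteq M(\delta)\prec\mathfrak A$, and $M(\delta)$ is a model with $M(\delta)\cap\kappa=\delta$. Moreover, $\sup(M(\delta)\cap\kappa^+)=\sup(M\cap\kappa^+)$.*

*Proof.* Constant functions and the identity give $M\cup\delta\subseteq M(\delta)$. For each $n\ge1$, there is a bijection $\kappa^n\to\kappa$ in $M$, and $\delta$ is closed under it.

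Let $h$ be a definable Skolem function of $\mathfrak A$, and let $f_1,\dots,f_n\in M$ have domain $\kappa$. The function
$$(\alpha_1,\dots,\alpha_n)\mapsto h(f_1(\alpha_1),\dots,f_n(\alpha_n))$$
belongs to $H$ and is definable from $f_1,\dots,f_n$, so it belongs to $M$. Hence $M(\delta)\prec\mathfrak A$.

For $f\in M$ with domain $\kappa$, both the club $\{\gamma:f[\gamma]\cap\kappa\subseteq\gamma\}$ and the ordinal $\sup(\operatorname{ran}(f)\cap\kappa^+)$ belong to $M$. The remaining assertions follow. ∎

Call a model $N$ *thin* if $\operatorname{cf}\delta_N<\sigma$ and, for every $c\subseteq\delta_N\cap T$ cofinal in $\delta_N$, there is a club $F\in N$ with $c\not\subseteq_{\delta_N}F$.

The next lemma adapts the argument by which Gitik and Shelah refute strong club guessing. Here it produces a stationary set of models, on which we can then press down.

**Lemma 4.3.** *The set $\mathcal S$ of thin models $N$ with $\delta_N\in S$ is stationary.*

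*Proof.* Fix a structure $\mathfrak A$. Choose an increasing chain $\langle M_i:i<\nu^+\rangle$ of elementary submodels of $\mathfrak A$ of size less than $\kappa$, with $C\in M_0$ and $M_i\in M_{i+1}$. Let $E_i$ be the intersection of the clubs in $M_i$. Then $E_i$ is a club and $E_i\in M_{i+1}$.

Put $M=\bigcup_iM_i$ and $E=\bigcap_iE_i$. Thus $E$ is the intersection of the clubs in $M$. Let $\langle\gamma_\alpha:\alpha<\kappa\rangle$ enumerate $E$ increasingly.

Suppose $\beta\in E\cap T$. Then $\beta\in\operatorname{acc}(E_i)$ for every $i$, and $\operatorname{cf}\beta>\nu^+$. So $E\cap\beta$ is club in $\beta$ and has order type at least $\sigma$. Consequently $\gamma_\alpha\notin T$ for all $\alpha<\sigma$.

The set $\{\gamma_{\omega\cdot(1+\alpha)}:\alpha\le\nu\}$ is a closed subset of $C$ of type $\nu+1$. Choose $\delta\in S$ in this set. Its index in $E$ is a nonzero limit ordinal of cardinality at most $\nu$. Therefore
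$$\operatorname{cf}\delta\le\nu\qquad\text{and}\qquad E\cap T\cap\delta=\emptyset.$$

Let $N=M(\delta)\prec\mathfrak A$. Suppose that $c\subseteq\delta\cap T$ is cofinal in $\delta$ and that $c\subseteq_\delta E_i$ for every $i<\nu^+$. Since $\operatorname{cf}\delta\le\nu$, a single $\varepsilon<\delta$ satisfies $c\setminus\varepsilon\subseteq E_i$ for unboundedly many $i$. Then $\emptyset\ne c\setminus\varepsilon\subseteq E\cap T\cap\delta$, a contradiction. So $N$ is thin. ∎

## 5. Proofs of Theorem A and the Main Theorem

Let $I=I(\mathcal S)$, with $\mathcal S$ as in Lemma 4.3. This normal ideal concentrates on $S\cap E^\kappa_{<\sigma}$. It has the following property.

> $(*)$ Suppose that $B\in I^+$ and that $c_\delta\subseteq\delta\cap T$ is cofinal in $\delta$ for each $\delta\in B$. Then there is a club $F$ such that $\{\delta\in B:c_\delta\not\subseteq_\delta F\}\in I^+$.

Indeed, for each $N\in\mathcal S$ with $\delta_N\in B$, choose a club $F_N\in N$ with $c_{\delta_N}\not\subseteq_{\delta_N}F_N$. By Fodor's lemma, $F_N$ takes a constant value $F$ on a stationary set. Any club contained in $F$ also satisfies $(*)$.

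Fix $A\in I^+$. We may assume $A\subseteq E^\kappa_{<\sigma}$.

**Proof of A(1).** For clubs $D,F$ put
$$G(D,F)=\{\delta\in A\cap\operatorname{acc}(D\cap T):c_\delta(D)\subseteq_\delta F\}.$$
If $F'\subseteq^*F$, then $G(D,F')\subseteq^*G(D,F)$.

There is a club $D$ such that $G(D,F)\in I^+$ for every club $F$. Otherwise, build a $\subseteq$-decreasing sequence of clubs $\langle D_i:i<\sigma\rangle$ with $G(D_i,D_{i+1})\in I$ for all $i$. Since $T$ is stationary and $I$ is $\kappa$-complete, we can choose
$$\delta\in\Bigl(A\cap\bigcap_{i<\sigma}\operatorname{acc}(D_i\cap T)\Bigr)\setminus\bigcup_{i<\sigma}G(D_i,D_{i+1}).$$
This contradicts Lemma 3.1(b).

Fix such a $D$. Given a club $F$, apply $(*)$ to $\langle c_\delta(D):\delta\in G(D,F)\rangle$, using Lemma 3.1(a). This gives a club $F'\subseteq F$ with
$$G(D,F)\setminus G(D,F')\in I^+.$$
Recursively choose a $\subseteq^*$-decreasing sequence of clubs $\langle F_\xi:\xi<\mathfrak b_\kappa\rangle$ with $F_{\xi+1}=(F_\xi)'$. Then $\langle A\setminus G(D,F_\xi):\xi<\mathfrak b_\kappa\rangle$ is an $I$-tower in $A$. ∎

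**Proof of A(2).** Suppose that $I\restriction A$ is presaturated. For $i<\sigma$, we recursively choose a maximal antichain $\mathcal A_i$ of positive subsets of $A$. For each $B\in\mathcal A_i$ we also choose clubs $D(i,B)\supseteq F(i,B)$ such that:

- (i) $c_\delta(D(i,B))\not\subseteq_\delta F(i,B)$ for every $\delta\in B$;
- (ii) if $k<i$, $B'\in\mathcal A_k$ and $B\cap B'\in I^+$, then $D(i,B)\subseteq^*F(k,B')$.

It suffices to show that, at stage $i$, the sets $B$ admitting such clubs are dense below $A$. Given a positive subset of $A$, use presaturation to shrink it to a positive $B_1$ that meets at most $\kappa$ members of the earlier antichains positively. Take a club $D$ that is a $\subseteq^*$-lower bound of the corresponding clubs $F(k,B')$. Now apply $(*)$ to
$$\langle c_\delta(D):\delta\in B_1\cap\operatorname{acc}(D\cap T)\rangle.$$
This gives a club $F\subseteq D$ and a positive $B\subseteq B_1$ as required.

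Use presaturation once more to find a positive $A'\subseteq A$ that meets at most $\kappa$ members of each $\mathcal A_i$ positively. Let $\langle(i_\alpha,B_\alpha):\alpha<\kappa\rangle$ list, possibly with repetitions, the pairs $(i,B)$ with $B\in\mathcal A_i$ and $B\cap A'\in I^+$. Put
$$Z_{2\alpha}=D(i_\alpha,B_\alpha),\qquad Z_{2\alpha+1}=F(i_\alpha,B_\alpha).$$
For $I$-almost every $\delta\in A'$, the following three statements hold.

- $\delta$ is $\vec Z$-closed.
- If $\alpha,\beta<\delta$ and $\delta\in B_\alpha\cap B_\beta$, then $B_\alpha\cap B_\beta\in I^+$.
- For every $i<\sigma$ there is $\alpha(i)<\delta$ with $i_{\alpha(i)}=i$ and $\delta\in B_{\alpha(i)}$.

The second follows from normality. For the third, the set of $\delta\in A'$ at which it fails for a given $i$ has null intersection with every member of $\mathcal A_i$. That set is therefore null, by maximality.

Fix such a $\delta$. For $k<i<\sigma$, condition (ii) gives
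$$Z_{2\alpha(i)}\subseteq^*Z_{2\alpha(k)+1}\subseteq Z_{2\alpha(k)}.$$
Since $\delta$ is $\vec Z$-closed, the first inclusion holds above some ordinal less than $\delta$. By (i), it follows that $c_\delta(Z_{2\alpha(k)})\not\subseteq_\delta Z_{2\alpha(i)}$. This contradicts Lemma 3.2. ∎

**Proof of the Main Theorem.** Suppose first that $\kappa=\mu^+$ with $\mu$ regular. Then $\theta<\mu$, so Theorem B applies to $I=NS_\kappa\restriction E^\kappa_\theta$ below every positive set.

Otherwise $\kappa$ is weakly inaccessible or the successor of a singular cardinal. Every closed set of type $\theta+1$ meets $E^\kappa_\theta$, so Theorem A applies with $S=E^\kappa_\theta$.

In both cases, Lemma 2.1 finishes the proof. ∎

## 6. Proof of Theorem C

Using $2^\kappa=\kappa^+$, fix a $\subseteq^*$-decreasing sequence of clubs $\vec D=\langle D_\xi:\xi<\kappa^+\rangle$ such that every club $F$ satisfies $D_\xi\subseteq^*F$ for some $\xi$.

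In this section all structures include a predicate for $\vec D$. We consider only models $N$ that are elementary with respect to this predicate and satisfy $\operatorname{cf}\delta_N<\sigma$.

For such an $N$, with $\delta=\delta_N$, define $x(N)\subseteq N\cap\kappa^+$ by recursion on $\xi\in N\cap\kappa^+$:
$$\xi\in x(N)\iff c_\delta(D_\eta)\not\subseteq_\delta D_\xi\ \text{ for every }\eta\in x(N)\cap\xi.$$

**Lemma 6.1.**

*(a) If $\delta_N=\delta_{N'}$ and $\xi\in N\cap N'\cap\kappa^+$, then $x(N)\cap(\xi+1)=x(N')\cap(\xi+1)$.*

*(b) If $\xi\in N\cap\kappa^+$, then $\operatorname{otp}(x(N)\cap\xi)<\sigma$.*

*(c) If $N$ is thin, then $x(N)$ is cofinal in $N\cap\kappa^+$.*

*Proof.* Write $\delta=\delta_N$. For $0<\xi<\kappa^+$, let $h_\xi$ be the $\lhd$-least surjection from $\kappa$ onto $\xi$. If $\xi\in N$, then $N\cap\xi=h_\xi[\delta]$. This gives (a).

The sequence $\vec Z=\langle D_{h_\xi(\alpha)}:\alpha<\kappa\rangle$ also belongs to $N$, so $\delta$ is $\vec Z$-closed. Lemma 3.2 now gives (b).

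For (c), note that a relation $D\subseteq^*F$ between clubs in $N$ holds above some ordinal less than $\delta$. Suppose that $x(N)\subseteq\zeta$ for some $\zeta\in N\cap\kappa^+$.

Let $\eta\in x(N)$ be other than the largest element. Then $c_\delta(D_\eta)\not\subseteq_\delta D_{\eta'}$ for some $\eta'\in x(N)$. Hence $c_\delta(D_\eta)\not\subseteq_\delta D_\xi$ for every $\xi\in N\cap[\zeta,\kappa^+)$.

If $x(N)$ has a largest element $\eta$, then $c_\delta(D_\eta)$ is cofinal in $\delta$ by Lemma 3.1(a). Thinness gives a club $F\in N$ with $c_\delta(D_\eta)\not\subseteq_\delta F$. By the choice of $\vec D$ and elementarity, $c_\delta(D_\eta)\not\subseteq_\delta D_\xi$ for all sufficiently large $\xi\in N\cap\kappa^+$.

Thus some $\xi\ge\zeta$ belongs to $x(N)$, a contradiction. ∎

**Lemma 6.2.** *There is $\tau<\sigma$ of cofinality $\omega$ such that the following set is stationary:*
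$$\mathcal S_\tau=\{N:\delta_N\in S,\ x(N)\text{ is cofinal in }N\cap\kappa^+,\ \operatorname{otp}x(N)=\tau\}.$$

*Proof.* Given a structure $\mathfrak A$, take a thin $N\prec\mathfrak A$ with $\delta=\delta_N\in S$. By Lemma 6.1(c), there is a countable $M\prec\mathfrak A$ with $M\subseteq N$ such that $x(N)\cap M$ is cofinal in $M\cap\kappa^+$.

Let $N'=M(\delta)$. By Lemma 6.1(a), $x(N)\cap M\subseteq x(N')$. By Lemma 4.2, this countable set is cofinal in $N'\cap\kappa^+$. So $\operatorname{otp}x(N')$ has cofinality $\omega$, and it is less than $\sigma$ by Lemma 6.1(b).

Thus the union of the sets $\mathcal S_\tau$, over $\tau<\sigma$ of cofinality $\omega$, is stationary. By Fodor's lemma, one of them is stationary. ∎

Fix such a $\tau$ and an increasing sequence $\langle\tau_n:n<\omega\rangle$ cofinal in $\tau$. Put $K=I(\mathcal S_\tau)$. For $N\in\mathcal S_\tau$, let $\xi_n(N)$ be the $\tau_n$-th element of $x(N)$. Define
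$$B_{n,\xi}=\{\delta_N:N\in\mathcal S_\tau,\ \xi_n(N)=\xi\}.$$
If $\xi\in N\in\mathcal S_\tau$, then Lemma 6.1(a) shows that $\delta_N\in B_{n,\xi}$ exactly when $\xi_n(N)=\xi$. Therefore
$$B_{n,\xi}\cap B_{n,\eta}\in K\qquad(\xi\ne\eta).\tag{1}$$

Let $A\in K^+$ and $\zeta<\kappa^+$. Stationarily many $N\in\mathcal S_\tau$ satisfy $\delta_N\in A$ and $\zeta\in N$. Each of them has $\xi_n(N)>\zeta$ for some $n$. Pressing down, we find $n$ and $\xi>\zeta$ with $A\cap B_{n,\xi}\in K^+$. It follows that $K^+=\bigcup_nP_n$, where
$$P_n=\{A\in K^+:A\cap B_{n,\xi}\in K^+\text{ for }\kappa^+\text{ many }\xi\}.$$

Fix $n$. Since $|P_n|\le\kappa^+$, a recursion of length at most $\kappa^+$ chooses distinct ordinals $\xi(n,A,\gamma)$, for $(A,\gamma)\in P_n\times\kappa^+$, such that $A\cap B_{n,\xi(n,A,\gamma)}\in K^+$. Define a partial function $\varphi_n$ by $\varphi_n(\xi(n,A,\gamma))=\gamma$.

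Let $G\subseteq K^+$ be generic. By (1), for each $n$ there is at most one $\xi$ with $B_{n,\xi}\in G$. By density, the partial function sending $n$ to $\varphi_n(\xi)$ for this $\xi$ maps onto $(\kappa^+)^V$.

Thus $\mathcal P(\kappa)/K$ has cardinality $\kappa^+$ and makes $\kappa^+$ countable. By McAloon's theorem [J, Lemma 26.7], a forcing of uncountable cardinality $\lambda$ that makes $\lambda$ countable has the same Boolean completion as $\mathrm{Col}(\omega,\lambda)$. ∎

## 7. Proof of Theorem D

The forcing adds functions together with promises about their closure points. It is in the spirit of Asperó's product for adding many Baumgartner clubs [A]. The saturation proof uses the familiar method of isomorphic names.

### The forcing

A condition in $\mathbb P$ is a pair $p=(f^p,F^p)$ with the following properties.

1. $f^p$ is a partial function from $\lambda\times\kappa$ to $\kappa$ of size less than $\mu$.
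2. $F^p\subseteq\lambda\times[\mu,\kappa)$. Fewer than $\mu$ ordinals occur as second coordinates, and $|\{x:(x,\gamma)\in F^p\}|\le|\gamma|$ for every $\gamma$.
3. If $(x,\gamma)\in F^p$, $\alpha<\gamma$ and $(x,\alpha)\in\operatorname{dom}f^p$, then $f^p(x,\alpha)<\gamma$.

Members of $F^p$ are called *promises*. The order is reverse inclusion in both coordinates, and unions of conditions are taken coordinatewise.

The forcing is $\mu$-closed, that is, decreasing sequences of length less than $\mu$ have lower bounds. For $X\subseteq\lambda$, let $\mathbb P_X$ consist of the conditions that mention only indices $x\in X$. Then $\mathbb P\cong\mathbb P_X\times\mathbb P_{\lambda\setminus X}$. Each condition mentions fewer than $\kappa$ indices, and $|\mathbb P_X|\le\kappa$ when $|X|\le\kappa$. The $\Delta$-system lemma therefore gives the $\kappa^+$-c.c.

Fix a large regular $\chi$. Call $N\prec H(\chi)$ *good* if:

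- $\mathbb P,\mu,\kappa,\lambda\in N$;
- $\gamma=N\cap\kappa$ is an inaccessible cardinal below $\kappa$, and $|N|=\gamma$;
- $[N]^{<\gamma}\subseteq N$.

Since $\kappa$ is Mahlo, every element of $H(\chi)$ belongs to a good $N$. For good $N$, put
$$q_N=(\emptyset,(N\cap\lambda)\times\{\gamma\}).$$
This condition is compatible with every $p$ such that $\operatorname{ran}f^p\subseteq\gamma$. In particular, it is compatible with every $p\in N$.

**Lemma 7.1.** *The condition $q_N$ is $(N,\mathbb P)$-generic.*

*Proof.* Let $q\le q_N$, and let $\mathcal D\in N$ be dense. The sets $f^q\cap N$ and $F^q\cap N$ have size less than $\gamma$, so they form a condition in $N$. Extend it to some $r\in\mathcal D\cap N$. Both coordinates of $r$ are subsets of $N$. We check that $q\cup r$ is a condition.

Since $q\le q_N$, the restriction of $f^q$ to $(N\cap\lambda)\times\gamma$ is a subset of $N$, and hence of $f^r$. So $f^q\cup f^r$ is a function, and it obeys the promises of $r$.

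Now consider a promise $(x,\beta)$ of $q$. It can constrain $f^r$ only if $x\in N$. In that case, if $\beta<\gamma$ it is also a promise of $r$. If $\beta\ge\gamma$, it is obeyed because $\operatorname{ran}f^r\subseteq\gamma$. ∎

Thus $q_N$ forces $N[\dot G]\cap\kappa=\gamma$. It follows that $\kappa$ remains regular, and that $q_N$ forces $\gamma\in\dot E$ for every name $\dot E\in N$ for a club.

The generic gives total functions $f_x:\kappa\to\kappa$ for $x<\lambda$. If $\mu\le\gamma<\kappa$, then by density $f_0\restriction[\gamma,\gamma+\mu)$ takes every value below $\gamma$. Hence $\kappa=\mu^+$ in the extension.

Any fewer than $\lambda$ functions from $\kappa$ to $\kappa$ lie in some $V[G\cap\mathbb P_X]$ with $|X|<\lambda$. A condition puts no constraint on $f_x(\alpha)$ for large $\alpha$. So for $x\notin X$, no function in $V[G\cap\mathbb P_X]$ eventually dominates $f_x$. Therefore $\mathfrak d_\kappa\ge\lambda$.

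### Saturation

Suppose $p$ forces that $\langle\dot S_\xi:\xi<\kappa^{++}\rangle$ are stationary sets with pairwise nonstationary intersections. We may take each $\dot S_\xi$ to be a nice $\mathbb P_{X_\xi}$-name, where $|X_\xi|=\kappa$ and $p\in\mathbb P_{X_\xi}$.

Since $2^\kappa=\kappa^+$, we may assume that the sets $X_\xi$ form a $\Delta$-system. There are at most $2^\kappa$ isomorphism types of pairs $(X_\xi,\dot S_\xi)$ over its root. After renumbering, there is therefore a bijection $\pi:X_1\to X_2$ that fixes $X_1\cap X_2$ pointwise and carries $\dot S_1$ to $\dot S_2$. Let $\dot E$ name a club such that
$$p\Vdash\dot E\cap\dot S_1\cap\dot S_2=\emptyset.\tag{2}$$

Choose a continuous increasing chain $\langle N_\alpha:\alpha<\kappa\rangle$ of elementary submodels of $H(\chi)$ of size less than $\kappa$. Arrange that $\mathbb P,\mu,\kappa,\lambda,\pi,\dot E\in N_0$, that $\alpha\subseteq N_\alpha$, and that $\mathcal P(N_\alpha)\subseteq N_{\alpha+1}$. Since $\kappa$ is Mahlo, the set
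$$W=\{\gamma<\kappa:N_\gamma\text{ is good and }N_\gamma\cap\kappa=\gamma\}$$
is unbounded. Write $q_\gamma=q_{N_\gamma}$ for $\gamma\in W$.

Say that a condition $s$ *respects* $\gamma$ if $f^s(x,\alpha)<\gamma$ whenever it is defined with $x\in N_\gamma$ and $\alpha<\gamma$. For $\gamma\in W$, this says exactly that $s$ is compatible with $q_\gamma$.

Let $G\ni p$ be generic. By density, the set $Z=\{\gamma\in W:q_\gamma\restriction X_1\in G\}$ is unbounded. Choose $\delta\in\dot S_1^G\cap\operatorname{acc}(Z)$. Then choose $r\le p$ in $G\cap\mathbb P_{X_1}$ forcing $\delta\in\dot S_1$.

The conditions $r$ and $\pi(r)$ agree on $X_1\cap X_2$. So $s=r\cup\pi(r)$ is a condition below $p$, and it forces $\delta\in\dot S_1\cap\dot S_2$.

The condition $r$ respects every $\gamma\in Z$. Since $\pi\in N_\gamma$, so does $\pi(r)$, and hence so does $s$. By continuity of the chain, $s$ also respects $\delta$. We now find in $V$ an extension of $s$ that forces $\delta\in\dot E$, contradicting (2).

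*Case 1: $\operatorname{cf}^V\delta<\mu$.* Choose $z\subseteq Z\cap\delta$ cofinal in $\delta$ and of size less than $\mu$. By closure, $z\in V$. Then $s\cup\bigcup_{\gamma\in z}q_\gamma$ is a condition. It forces $z\subseteq\dot E$, and hence $\delta\in\dot E$.

*Case 2: $\operatorname{cf}^V\delta\ge\mu$.* Since $\delta\in\operatorname{acc}(W)$, we have $|N_\delta|=|\delta|$ in $V$. As $s$ respects $\delta$,
$$s'=s\cup(\emptyset,(N_\delta\cap\lambda)\times\{\delta\})$$
is a condition.

Let $t\le s'$. The values $f^t(x,\alpha)$ with $x\in N_\delta$ and $\alpha<\delta$ are all below $\delta$. There are fewer than $\mu$ of them, so they are bounded in $\delta$. Hence $t$ is compatible with $q_\gamma$ for all sufficiently large $\gamma\in W\cap\delta$. It follows that $s'$ forces $\dot E\cap\delta$ to be unbounded in $\delta$, and so forces $\delta\in\dot E$.

Both cases contradict (2). Thus $NS_\kappa$ is $\kappa^{++}$-saturated in the extension. ∎
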